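\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Spe}{Spectrum}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mfT}{\mathfrak{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rem}{\mathbin{\%}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Vemulapalli's Theorem on Successive Minima of Orders}
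\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenstra conjectured that the successive minima of orders in degree $n$ number fields
are described, in the limit, by an explicit union of polytopes. Vemulapalli showed that
this is so exactly when $n$ is a prime power, a product of two primes, or $12$. We give
a short proof of her theorem. The positive half rests on one dimension count, which
compares two small products in a flag. All the counterexamples come from two one-line
formulas, and no computer calculation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An order $\cO$ in a number field $K$ of degree $n\geq 2$ is both a lattice and a ring,
and the ring structure limits how skew the lattice can be. To measure this, put
\[
  |v| := \Big(\frac1n\sum_{\sigma\colon K\to\CC}|\sigma(v)|^2\Big)^{1/2}
  \qquad (v\in K).
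\]
For $i\in[n]:=\{0,\dots,n-1\}$, the successive minimum $\lambda_i=\lambda_i(\cO)$ is the
least $r$ for which the elements of $\cO$ of length at most $r$ span a space of
dimension at least $i+1$. This article concerns the limiting behavior of the points
\[
  p_{\cO}:=\big(\log_{|\Disc(\cO)|}\lambda_1,\dots,\log_{|\Disc(\cO)|}\lambda_{n-1}\big)
  \in\RR^{n-1}.
\]

\subsection{Lenstra's polytopes and the spectrum}

We follow the notation of \cite{V1}.

\begin{definition}
For a set $\Sigma$ of orders of degree $n$, $\Spe(\Sigma)$ is the set of limits of
$p_{\cO}$ along sequences of pairwise nonisomorphic orders in $\Sigma$. We write
$\Sigma_n$ for the set of all orders in degree $n$ number fields, and $\Sigma(G)$ for
those whose field has Galois group $G\subseteq S_n$.
\end{definition}

\begin{definition}
A \emph{tower type} of degree $n$ is a tuple $\mfT=(n_1,\dots,n_t)$ of integers greater
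than $1$ with product $n$. Its \emph{partial products} are $m_s:=n_1\cdots n_s$ for
$0\leq s\leq t$. Each $i\in[n]$ has a unique expansion $i=\sum_{s=1}^t i_sm_{s-1}$ with
\emph{digits} $i_s\in[n_s]$. For $i,j\in[n]$, the sum $i+j$ \emph{overflows modulo
$\mfT$} if $i_s+j_s\geq n_s$ for some $s$.
\end{definition}

Write $i\rem m$ for the least nonnegative residue of $i$ modulo $m$, and say that $i+j$
\emph{overflows modulo $m$} if $i\rem m+j\rem m\geq m$. Then $i+j$ overflows modulo
$\mfT$ if and only if it overflows modulo one of the partial products of $\mfT$.

For $\bx=(x_1,\dots,x_{n-1})\in\RR^{n-1}$ we always put $x_0:=0$. Let $\Delta$ be the
simplex given by
\[
  0\leq x_1\leq\dots\leq x_{n-1},\qquad x_1+\dots+x_{n-1}=1/2 .
\]

\begin{definition}
The \emph{Lenstra polytope} $\Len_{\mfT}$ consists of the $\bx\in\Delta$ such that
$x_{i+j}\leq x_i+x_j$ whenever $i+j$ does not overflow modulo $\mfT$.
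\end{definition}

Lenstra conjectured that these polytopes make up the whole spectrum. Our purpose is to
give a short proof of the theorem that settles his conjecture in every degree.

\begin{theorem}[{Vemulapalli \cite[Theorem 1.16]{V1}}]\label{thm:main}
For every $n\geq2$ we have
\[
  \bigcup_{\mfT}\Len_{\mfT}\subseteq\Spe(\Sigma_n),
\]
where $\mfT$ runs over the tower types of degree $n$. Equality holds if and only if $n$
is a prime power, a product of two primes, or $12$.
\end{theorem}

Equality will follow from a bound for individual orders. This is \cite[Theorem 1.9]{V1},
with the implied constant there made explicit.

\begin{theorem}\label{thm:bound}
Let $n$ be a prime power, a product of two primes, or $12$. Every order $\cO\in\Sigma_n$
admits a tower type $\mfT$ such that $\lambda_{i+j}\leq\sqrt n\,\lambda_i\lambda_j$
whenever $i+j$ does not overflow modulo $\mfT$.
\end{theorem}

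\subsection{Flags and their defects}

Let $K/L$ be a field extension of degree $n$. Subspaces and dimensions are taken over
$L$. For nonzero subspaces $I,J\subseteq K$, let $IJ$ be the span of the products $uv$
with $u\in I$ and $v\in J$. Let $\Stab(I):=\{a\in K: aI\subseteq I\}$, which is a field
between $L$ and $K$.

\begin{definition}
A \emph{flag} $\cF$ of $K/L$ is a chain of subspaces
$L=F_0\subset F_1\subset\dots\subset F_{n-1}=K$ with $\dim F_i=i+1$. A \emph{defect} of
$\cF$ is a pair $(i,j)$ with
\[
  1\leq i\leq j,\qquad i+j<n,\qquad F_iF_j\subseteq F_{i+j-1}.
\]
The \emph{stabilizer} of the defect is the field $\Stab(F_iF_j)$.
\end{definition}

An inequality in Theorem \ref{thm:bound} can fail only at a defect of a flag attached
to $\cO$. The main new step is the following comparison of two defects, which holds in
every degree.

\begin{proposition}\label{prop:key}
Let $(i,j)$ and $(k,l)$ be defects of a flag with $k+l\leq i+j$. Then
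$\Stab(F_kF_l)\subseteq F_iF_j$. Consequently, the stabilizers of any two defects
generate a proper subfield of $K$.
\end{proposition}

We also recover the general description of the spectrum by flags. Let $T_{\cF}(i,j)$ be
the least $k$ with $F_iF_j\subseteq F_k$. Let $P_{T_{\cF}}$ be the set of
$\bx\in\Delta$ with $x_{T_{\cF}(i,j)}\leq x_i+x_j$ for all $i,j\in[n]$.

\begin{theorem}[{Vemulapalli \cite[Theorem 1.22]{V1}}]\label{thm:flags}
The set $\Spe(\Sigma(G))$ is the union of the polytopes $P_{T_{\cF}}$ over all flags
$\cF$ of degree $n$ number fields with Galois group $G$.
\end{theorem}

\subsection{Previous work}

Theorems \ref{thm:main}, \ref{thm:bound} and \ref{thm:flags} come from \cite{V1}, which
builds on unpublished work of Bhargava and Lenstra for fields with no nontrivial proper
subfields. The companion paper \cite{V2} treats flags in fields and in abelian groups.
For curves, Frengley and Vemulapalli \cite{FV} have since determined the scrollar
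invariants of all sextic covers of $\PP^1_{\CC}$.

We keep the framework of \cite{V1,V2}. The passage from orders to flags, the use of the
linear Kneser theorem \cite{HLX,BSZ}, the construction of orders by rescaling a basis,
and the passage from abelian groups to radical extensions are all found there. So is the
idea of reaching a contradiction by placing two stabilizers inside one product space. We
assume no result of \cite{V1,V2}. Our outside inputs are the linear Kneser theorem,
which \cite{V1} also uses, and classical theorems of Minkowski and Hermite.

The simplification is in the two long parts of the argument. For the positive half,
\cite[\S3]{V1} treats degree $2p$ and odd degree $pq$ by separate calculations, and
degree $12$ by examining lists of $32$ triples. Proposition \ref{prop:key} settles all
products of two primes at once and leaves one configuration in degree $12$.

For the negative half, \cite[\S6]{V1} builds flags in degrees $p^2q$, $pqr$, $4p$ and
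$24$. It checks their inequalities case by case, using a computer in degree $24$, and
then lifts the examples to multiples of these degrees. We use two functions on abelian
groups. They are modeled on those examples, but they are written as maxima of sums of
subadditive functions, so the required inequalities hold automatically. They cover all
the remaining degrees without a lifting step.

\subsection{Outline}

Section \ref{sec:constraints} attaches a flag to an order and studies a single defect.
Section \ref{sec:joint} compares defects and proves Proposition \ref{prop:key} and
Theorem \ref{thm:bound}. Section \ref{sec:construction} constructs orders and proves
Theorem \ref{thm:flags}. The two halves of Theorem \ref{thm:main} are proved in Sections
\ref{sec:good} and \ref{sec:bad}. Section \ref{sec:curves} records the consequence for
curves.

\section{Constraints from a single product}\label{sec:constraints}

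In this section we translate inequalities between successive minima into statements
about flags, and we record what Kneser's theorem says about one defect.

\begin{lemma}\label{lem:flag}
Let $\cO$ be an order in a degree $n$ number field $K$. Then $\lambda_0=1$, and there is
a flag of $K/\QQ$ such that $F_iF_j\subseteq F_{k-1}$ whenever
$\lambda_k>\sqrt n\,\lambda_i\lambda_j$.
\end{lemma}

\begin{proof}
For nonzero $v\in\cO$, the AM--GM inequality gives $|v|\geq|N_{K/\QQ}(v)|^{1/n}\geq1$.
So $v_0:=1$ is a shortest nonzero element. Put $F_0:=\QQ$. Inductively, let $v_k$ be a
shortest element of $\cO\setminus F_{k-1}$, and put $F_k:=F_{k-1}+\QQ v_k$. The lengths
$|v_k|$ are nondecreasing, and any $k+1$ independent elements of $\cO$ include one
outside $F_{k-1}$. Hence $|v_k|=\lambda_k$.

The definition of the norm gives $|uv|\leq\sqrt n\,|u||v|$. So if
$\lambda_k>\sqrt n\,\lambda_i\lambda_j$, then each product $v_av_b\in\cO$ with $a\leq i$
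and $b\leq j$ is shorter than $v_k$, and therefore lies in $F_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose $p_{\cO}\to\bx$ along a sequence of pairwise nonisomorphic orders in $\Sigma_n$.
Then $\bx\in\Delta$. If $\lambda_k\leq\sqrt n\,\lambda_i\lambda_j$ for infinitely many
of these orders, then $x_k\leq x_i+x_j$.
\end{lemma}

\begin{proof}
Hermite's theorem, that there are finitely many number fields of bounded discriminant,
and the formula $\Disc(\cO)=[\cO_K:\cO]^2\Disc(\cO_K)$ show that
$|\Disc(\cO)|\to\infty$. Minkowski's second theorem gives
$\prod_i\lambda_i\asymp_n|\Disc(\cO)|^{1/2}$. Now take logarithms to the base
$|\Disc(\cO)|$ and pass to the limit.
\end{proof}

We use the linear Kneser theorem in the following form.

\begin{theorem}[Hou--Leung--Xiang \cite{HLX}; Bachoc--Serra--Z\'emor \cite{BSZ}]
\label{thm:kneser}
If $K/L$ is a finite field extension and $I,J\subseteq K$ are nonzero subspaces, then
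\[
  \dim IJ\geq\dim I+\dim J-\dim\Stab(IJ).
\]
\end{theorem}

The separable case is proved in \cite{HLX}, and it suffices for number fields. The
general case, from \cite{BSZ}, is needed only for inseparable covers in Section
\ref{sec:curves}.

\begin{lemma}\label{lem:defect}
Let $(i,j)$ be a defect whose stabilizer $H$ has degree $m$ over $L$. For $r\in\{i,j\}$
put $h_r:=\dim HF_r-\dim F_r$. Then
\begin{equation}\label{eq:budget}
  \big(\dim F_{i+j-1}-\dim F_iF_j\big)+h_i+h_j\leq m-2 .
\end{equation}
Moreover $1<m<n$, we have $h_r=m-1-r\rem m$ for $r\in\{i,j\}$, and $i+j$ overflows
modulo $m$.
\end{lemma}

\begin{proof}
Since $(HF_i)(HF_j)=F_iF_j$, Theorem \ref{thm:kneser} gives
$\dim F_iF_j\geq(i+1+h_i)+(j+1+h_j)-m$. This is \eqref{eq:budget}.

The three terms on the left of \eqref{eq:budget} are nonnegative, so $m\geq2$ and
$h_r\leq m-2$. As $1\in F_iF_j$, we have $H\subseteq F_iF_j\neq K$, so $m<n$. Finally,
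$m$ divides $\dim HF_r=r+1+h_r$. Hence $r\rem m=m-1-h_r$, and
$i\rem m+j\rem m=2m-2-h_i-h_j\geq m$.
\end{proof}

\section{Joint constraints from two products}\label{sec:joint}

The aim of this section is the following statement about flags, from which Theorem
\ref{thm:bound} follows at once.

\begin{theorem}\label{thm:tower}
Let $n$ be a prime power, a product of two primes, or $12$, and let $\cF$ be a flag of a
degree $n$ field extension. There is a tower type $\mfT$ such that $i+j$ overflows
modulo $\mfT$ for every defect $(i,j)$ of $\cF$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Apply Theorem \ref{thm:tower} to the flag of Lemma \ref{lem:flag}. If $i\leq j$ and
$\lambda_{i+j}>\sqrt n\,\lambda_i\lambda_j$, then $i\geq1$ and $(i,j)$ is a defect. So
$i+j$ overflows modulo $\mfT$.
\end{proof}

\subsection{Comparing two defects}

Inequality \eqref{eq:budget} says that $F_{i+j-1}$ is only slightly larger than
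$F_iF_j$, while $F_i$ contains much of $H$. The proof below plays these two facts
against each other.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $A:=F_iF_j$ and $B:=F_kF_l$, and let $H:=\Stab(A)$, $m$, $h_i$ be as in Lemma
\ref{lem:defect}. If $l<i$, then $\Stab(B)\subseteq B\subseteq A$. So assume $i\leq l$.
Then $F_i\subseteq B$, and every $\beta\in\Stab(B)$ satisfies
\[
  \beta F_i\subseteq B\subseteq F_{k+l-1}\subseteq F_{i+j-1}.
\]
Suppose such a $\beta$ lies outside $A$. Since $A$ is an $H$-vector space,
$A\cap\beta H=0$. Therefore
\[
  A\oplus\beta(F_i\cap H)\subseteq F_{i+j-1}.
\]
Both $F_i$ and $H$ lie in $HF_i$, where $F_i$ has codimension $h_i$. Thus
$\dim(F_i\cap H)\geq m-h_i$, and so $\dim F_{i+j-1}-\dim A\geq m-h_i$. This contradicts
\eqref{eq:budget}.

Hence $\Stab(B)\subseteq A$. The $H$-vector space $A\neq K$ then contains the compositum
of $H$ and $\Stab(B)$.
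\end{proof}

\subsection{Choosing the tower type}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Let $D$ be the set of degrees of stabilizers of defects. It consists of divisors of $n$
strictly between $1$ and $n$. By Lemma \ref{lem:defect}, any tower type whose partial
products include $D$ will do. By Proposition \ref{prop:key}, no two elements of $D$ have
least common multiple $n$.

\smallskip\noindent\textbf{Case 1: $n$ is a power of a prime $p$.}
Take $\mfT=(p,\dots,p)$.

\smallskip\noindent\textbf{Case 2: $n=pq$ for distinct primes $p,q$.}
Here $D\subseteq\{p\}$ or $D\subseteq\{q\}$. Take $\mfT=(p,q)$ or $\mfT=(q,p)$
accordingly.

\smallskip\noindent\textbf{Case 3: $n=12$.}
If $4\in D$, then $D\subseteq\{2,4\}$ and we take $\mfT=(2,2,3)$. So let
$D\subseteq\{2,3,6\}$, and suppose that both $(3,2,2)$ and $(2,3,2)$ fail. The first
failure gives a defect $(i,j)$ whose stabilizer $P$ has degree $2$. The second gives a
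defect $(k,l)$ whose stabilizer $Q$ has degree $3$. Neither $i+j$ nor $k+l$ overflows
modulo $6$. Note that $i,k\leq5$ and that the field $PQ$ has degree $6$.

Since $k+l$ overflows modulo $3$ but not modulo $6$, the residues $k\rem6$ and $l\rem6$
lie in $\{1,2\}$, and at least one of them is $2$. In particular $k\leq2$, so Lemma
\ref{lem:defect} gives $\dim QF_k=3$. Hence $F_1\subseteq QF_k=Q$. Also, some
$s\in\{k,l\}$ equals $2$ or $8$, and the same lemma shows that $F_s$ is a $Q$-vector
space.

By Lemma \ref{lem:defect} again, $i$ and $j$ are odd, and $F_i$ and $F_j$ are $P$-vector
spaces. As $P\subseteq F_i$ and $P\not\subseteq Q$, we have $i\neq1$. Now
$3\leq i\leq j$, $i+j<12$ and $i\rem6+j\rem6<6$ force $(i,j)=(3,7)$.

If $s=2$, then the $P$-vector space $F_3$ contains $F_2=Q$, and hence contains $PQ$. But
$\dim F_3=4$. If $s=8$, then $QF_7\subseteq F_8$ has dimension at least $8$ and
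divisible by $3$. So $F_8=QF_7$ is a $PQ$-vector space. But $\dim F_8=9$. Both
possibilities are absurd.
\end{proof}

\section{Constructing orders from weights}\label{sec:construction}

We now produce points of the spectrum, first from a weighted basis of a number field and
then from a function on a finite abelian group.

\begin{proposition}\label{prop:construct}
Let $1=v_0,\dots,v_{n-1}$ be a basis of a number field $K$, and let $\bx\in\Delta$.
Suppose that each product $v_iv_j$ lies in the span of those $v_k$ with
$x_k\leq x_i+x_j$. Then $p_{\cO}\to\bx$ along a sequence of pairwise nonisomorphic
orders of $K$.
\end{proposition}

\begin{proof}
After multiplying $v_1,\dots,v_{n-1}$ by a common denominator of the structure
constants, we may assume that these constants are integers. For an integer $r\geq1$ put
\[
  a_i:=2^{\lceil rx_i\rceil},\qquad \cO_r:=\bigoplus_{i\in[n]}\ZZ a_iv_i .
\]
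We have $a_0=1$, and $a_k\mid a_ia_j$ whenever $x_k\leq x_i+x_j$. So $\cO_r$ is an
order.

Below, implied constants depend only on the basis. We have
$|\Disc(\cO_r)|\asymp\prod_ia_i^2\asymp2^r$. By equivalence of norms,
$|\sum_kc_kv_k|\asymp\max_k|c_k|$. The elements $a_0v_0,\dots,a_iv_i$ show that
$\lambda_i(\cO_r)\ll a_i$. Among any $i+1$ independent elements of $\cO_r$, one has
$c_k\neq0$ for some $k\geq i$, and then $|c_k|\geq a_k\geq a_i$. Thus
$\lambda_i(\cO_r)\asymp2^{rx_i}$, and $p_{\cO_r}\to\bx$. Finally, pass to a subsequence
with distinct discriminants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flags}]
If $\bx\in P_{T_{\cF}}$, apply Proposition \ref{prop:construct} to a basis
$1=v_0,\dots,v_{n-1}$ such that $v_0,\dots,v_i$ span $F_i$ for each $i$.

Conversely, let $p_{\cO}\to\bx$ along a sequence of pairwise nonisomorphic orders in
$\Sigma(G)$. The flag $\cF$ attached to $\cO$ by Lemma \ref{lem:flag} satisfies
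$\lambda_{T_{\cF}(i,j)}\leq\sqrt n\,\lambda_i\lambda_j$ for all $i,j$. Some function
$T_{\cF}$ occurs infinitely often, and Lemma \ref{lem:limit} gives $\bx\in P_{T_{\cF}}$.
\end{proof}

\begin{definition}
A \emph{weight} on a finite abelian group $\Gamma$ is a function
$w\colon\Gamma\to\RR_{\geq0}$ with $w(0)=0$ and $w(g+h)\leq w(g)+w(h)$ for all $g,h$.
Its \emph{sorted values} $0=y_0\leq y_1\leq\dots\leq y_{|\Gamma|-1}$ are its values
listed with multiplicity.
\end{definition}

\begin{corollary}\label{cor:weight}
Let $y_0,\dots,y_{n-1}$ be the sorted values of a nonzero weight $w$ on an abelian group
$\Gamma$ of order $n$. Then $(y_1,\dots,y_{n-1})/(2\sum_iy_i)$ lies in $\Spe(\Sigma_n)$.
\end{corollary}

\begin{proof}
Write $\Gamma=\prod_{s=1}^t\ZZ/n_s\ZZ$. Choose distinct primes $\ell_1,\dots,\ell_t$ not
dividing $n$, and put $\alpha_s:=\ell_s^{1/n_s}$. The prime $\ell_s$ is unramified in
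$\QQ(\alpha_1,\dots,\alpha_{s-1})$, so $X^{n_s}-\ell_s$ is Eisenstein at a prime of that
field. Hence $K:=\QQ(\alpha_1,\dots,\alpha_t)$ has degree $n$, with basis
\[
  \theta_g:=\prod_s\alpha_s^{g_s}\qquad(g\in\Gamma,\ g_s\in[n_s]).
\]
Since $\theta_g\theta_h\in\ZZ\theta_{g+h}$, Proposition \ref{prop:construct} applies to
this basis, listed in order of nondecreasing weight starting with $\theta_0=1$.
\end{proof}

\section{Computing $\Spe(\Sigma_n)$ when Lenstra's conjecture holds}\label{sec:good}

Here we prove the inclusion in Theorem \ref{thm:main} for all $n$, and equality in the
stated degrees.

\begin{proposition}\label{prop:lenstra}
For every tower type $\mfT$ of degree $n$, we have
$\Len_{\mfT}\subseteq\Spe(\Sigma_n)$.
\end{proposition}

\begin{proof}
Let $\bx\in\Len_{\mfT}$, and use digits to identify $[n]$ with
$\Gamma=\prod_s\ZZ/n_s\ZZ$. By Corollary \ref{cor:weight}, it is enough to show that
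$i\mapsto x_i$ is a weight. Let $k$ be the sum of $i$ and $j$ in $\Gamma$, and let
$j'\leq j$ have digits $j'_s:=\min(j_s,\,n_s-1-i_s)$. Then $i+j'$ does not overflow
modulo $\mfT$, and $k_s\leq i_s+j'_s$ for every $s$. Hence
\[
  x_k\leq x_{i+j'}\leq x_i+x_{j'}\leq x_i+x_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for prime powers, products of two primes,
and $12$]
One inclusion is Proposition \ref{prop:lenstra}. For the other, let $p_{\cO}\to\bx$
along a sequence of pairwise nonisomorphic orders. Theorem \ref{thm:bound} assigns a
tower type to each of them, and some $\mfT$ occurs infinitely often. By Lemma
\ref{lem:limit}, $\bx\in\Len_{\mfT}$.
\end{proof}

\section{Counterexamples in all other degrees}\label{sec:bad}

It remains to find points of the spectrum outside every Lenstra polytope. Say that a
weight with sorted values $y_i$ \emph{obeys} $\mfT$ if $y_{i+j}\leq y_i+y_j$ whenever
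$i+j$ does not overflow modulo $\mfT$.

\begin{proof}[Proof of Theorem \ref{thm:main} for all other $n$]
By Proposition \ref{prop:lenstra} and Corollary \ref{cor:weight}, it suffices to find a
weight on an abelian group of order $n$ that obeys no tower type. Let $p<q$ be the two
smallest primes dividing $n$, and write $n=pqc$. By assumption $c\neq1$. If $c\geq3$,
use Proposition \ref{prop:pqc} below. If $c=2$, then $p=2$ and $n=4q$. Since $n\neq12$
we have $q\geq5$, and Proposition \ref{prop:4p} applies.
\end{proof}

In both constructions we represent elements of $\ZZ/m\ZZ$ by integers in $[m]$. The
functions $a\mapsto a$ and $a\mapsto\one_{a\neq0}$ are weights on $\ZZ/m\ZZ$. Weights
pull back along projections, and sums, maxima and positive multiples of weights are
weights. So the two functions below are weights, with nothing further to check.

\begin{proposition}\label{prop:pqc}
Let $p,q$ be distinct primes and let $c\geq3$ be an integer. The weight
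\[
  w(a,b,z):=\max\big(3\cdot\one_{b\neq0},\ \one_{a\neq0}+7z\big)
\]
on $\ZZ/p\ZZ\times\ZZ/q\ZZ\times\ZZ/c\ZZ$ obeys no tower type of degree $pqc$.
\end{proposition}

\begin{proof}
The sorted values are $y_0=0$, then $y_i=1$ for $0<i<p$, then $y_i=3$ for $p\leq i<pq$,
and finally, for $1\leq z<c$,
\[
  y_{zpq+r}=\begin{cases}7z&\text{if }0\leq r<q,\\ 7z+1&\text{if }q\leq r<pq.\end{cases}
\]
Suppose that $w$ obeys $\mfT=(n_1,\dots,n_t)$. If $0<d<pqc$ is not a partial product of
$\mfT$, then its digits sum to at least $2$. So $d=i+j$ without overflow for some
$0<i,j<d$, and hence $y_d\leq2y_{d-1}$. But $y_p=3>2y_{p-1}$ and $y_{pq}=7>2y_{pq-1}$.
Thus $p$ and $pq$ are partial products, which means that $\mfT=(p,q,n_3,\dots,n_t)$.

Now take
\[
  i:=pq+1,\qquad j:=(c-2)pq+(q-1).
\]
The sum $1+(q-1)$ does not overflow modulo $(p,q)$, because $p\nmid q$ and $q<pq$. The
sum $1+(c-2)$ does not overflow modulo $(n_3,\dots,n_t)$, because the lowest digit of
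$c-2$ is $n_3-2$. So $i+j=(c-1)pq+q$ does not overflow modulo $\mfT$. However, since
$c-2\geq1$,
\[
  y_{i+j}=7(c-1)+1>7+7(c-2)=y_i+y_j,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:4p}
Let $p\geq5$ be prime. The weight
\[
  w(a,u,v):=\max\big(2a,\ 3u+(2p-2)v\big)
\]
on $\ZZ/p\ZZ\times\ZZ/2\ZZ\times\ZZ/2\ZZ$ obeys no tower type of degree $4p$.
\end{proposition}

\begin{proof}
The sorted values are
\[
  \underbrace{0,\,2,\,3,\,3,\,4,\,4,\,6,\,6,\,\dots,\,2p-2,\,2p-2}_{v=0},\quad
  \underbrace{2p-2,\,\dots,\,2p-2}_{(u,v)=(0,1)},\quad
  \underbrace{2p+1,\,\dots,\,2p+1}_{(u,v)=(1,1)},
\]
where the three blocks have lengths $2p$, $p$ and $p$. In particular
$y_{2r}=y_{2r+1}=2r$ for $2\leq r\leq p-1$.

Suppose that $w$ obeys $\mfT=(n_1,\dots,n_t)$. Since $y_{3p}=2p+1>y_1+y_{3p-1}$, the sum
$1+(3p-1)$ must overflow modulo $\mfT$. Thus $n_1$ divides $3p$. It also divides $4p$,
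so $n_1=p$. As $3<p$, the sum $3+p$ then does not overflow modulo $\mfT$. But $p$ is odd
and $p+3\leq2p-2$, so
\[
  y_{p+3}=p+3>3+(p-1)=y_3+y_p,
\]
a contradiction.
\end{proof}

\section{The consequence for scrollar invariants}\label{sec:curves}

Theorem \ref{thm:tower} holds over any base field, so it also gives the bound for curves
in \cite[Theorem 1.26]{V1}. Let $C$ be a smooth projective geometrically irreducible
curve over a field $k$, and let $\pi\colon C\to\PP^1$ be finite of degree $n$. Write
$\pi_*\cO_C=\bigoplus_{i\in[n]}\cO(-e_i)$ with $e_0\leq\dots\leq e_{n-1}$. Since
$H^0(C,\cO_C)=k$, we have $e_0=0$, and the first summand is generated by $1$.

\begin{corollary}
If $n$ is a prime power, a product of two primes, or $12$, then there is a tower type
$\mfT$ such that $e_{i+j}\leq e_i+e_j$ whenever $i+j$ does not overflow modulo $\mfT$.
\end{corollary}

\begin{proof}
Let $F_i$ be the generic fiber of the sum of the first $i+1$ summands. These spaces form
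a flag of $k(C)/k(\PP^1)$. Suppose $i\leq j$ and $e_{i+j}>e_i+e_j$. Then every map
$\cO(-e_a)\otimes\cO(-e_b)\to\cO(-e_c)$ with $a\leq i$, $b\leq j$ and $c\geq i+j$ is
zero, so $(i,j)$ is a defect. Now apply Theorem \ref{thm:tower}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BSZ}
C. Bachoc, O. Serra and G. Z\'emor,
\emph{Revisiting Kneser's theorem for field extensions},
Combinatorica \textbf{38} (2018); arXiv:1510.01354.

\bibitem{FV}
S. Frengley and S. Vemulapalli,
\emph{Tschirnhausen bundles of sextic covers of $\PP^1$},
arXiv:2604.04709.

\bibitem{HLX}
X.-D. Hou, K. H. Leung and Q. Xiang,
\emph{A generalization of an addition theorem of Kneser},
J. Number Theory \textbf{97} (2002), 1--9.

\bibitem{V1}
S. Vemulapalli,
\emph{Bounds on successive minima of orders in number fields and scrollar invariants of
curves}, arXiv:2207.10522.

\bibitem{V2}
S. Vemulapalli,
\emph{Sumsets of sequences in abelian groups and flags in field extensions},
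arXiv:2207.10507.

\end{thebibliography}

\end{document}
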